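\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarkth}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hor}{{\mathcal H}}
\newcommand{\lead}{\operatorname{in}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title[Complete solutions for nonholonomic systems]{Complete Solutions of the
Nonholonomic Hamilton-Jacobi Equation: Reducing Multipliers or Separation of
Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

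\begin{abstract}
We study the analytic \v{C}aplygin systems with $r\geq 3$ degrees of freedom
whose Hamilton-Jacobi equation has a complete solution, given by $r$ analytic
integrals in involution, near a nonresonant equilibrium. We prove that either
the system has a reducing multiplier or the solution splits into two
orthogonal parts. For a generic potential only the first case occurs. For a
generic gyroscopic tensor, the systems with a complete solution are exactly the
St\"ackel systems with one arbitrary multiplier for each degree of freedom. If
$r=3$, a system without a reducing multiplier always admits separation of
variables. We also show that a separable system may preserve a volume and still
be chaotic on its invariant tori.
\end{abstract}

\maketitle

\section{Introduction}

For a hamiltonian system with $r$ degrees of freedom, a {\bf complete solution}
of the Hamilton-Jacobi equation
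\[
H\Big(q,\frac{\partial W}{\partial q}\Big)=E
\]
is a family of solutions $W(q,\lambda)$ depending on $r$ independent constants.
These constants are first integrals in involution, and Jacobi's theorem reduces
the motion to quadratures. The classical source of complete solutions is the
{\bf separation of variables} in St\"ackel systems. These are recognized by
their simultaneously diagonal quadratic integrals \cite{Eis,AgMa}, and they
form only a small part of the integrable hamiltonian systems.

In the presence of nonholonomic constraints, the first versions of the method
were valid only in special situations (see \cite{Eden,RuSu}). The equation now
in use is due to Iglesias-Ponte, de Le\'on and Mart\'{\i}n de Diego \cite{ILM}.
Its unknown is a 1-form, which is required to be closed only along the
constraint distribution. The theory was developed further in
\cite{OhBl,LMM,CGMMMR,GrPa}. In particular, the constants of a complete
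solution are first integrals in involution for the nonholonomic bracket
\cite{CGMMMR}.

One of the motivations of \cite{ILM} was to find out how far such a theory
reaches as a theory of integrability. Two main procedures have been used to
solve the equation. Ohsawa and Bloch \cite{OhBl} separated variables directly
in several examples. Ohsawa, Fernandez, Bloch and Zenkov \cite{OFBZ} used a
{\bf reducing multiplier}, the change of time by which \v{C}aplygin \cite{Cha}
made certain reduced systems hamiltonian (see \cite{GNMa} for the condition
which is relevant here). Both procedures give sufficient conditions for the
existence of complete solutions. We know of no earlier result in the opposite
direction.

In this paper we prove such a converse for analytic \v{C}aplygin systems with
$r\geq 3$ degrees of freedom, near a nonresonant equilibrium. We assume only
that there are $r$ functionally independent analytic integrals in involution;
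nothing is supposed about their dependence on the momenta. Then either there is
a reducing multiplier, or the complete solution is the sum of two orthogonal
parts, each of them closed along the constraints (Theorem \ref{main}). A
generic potential excludes the second possibility (Corollary \ref{cubic}). A
generic gyroscopic tensor excludes the first one, and in that case we obtain
all the integrable systems explicitly: they are St\"ackel systems in which
every degree of freedom has its own clock (Theorem \ref{stackel}). Thus, in
contrast with the hamiltonian theory, integrability forces quadratic integrals.
For $r=3$ we prove that there is a multiplier or a separation of variables,
with no genericity assumption on the gyroscopic tensor (Theorem \ref{three}).
For $r\geq4$ and a nongeneric tensor we obtain the splitting, but we do not
prove that it comes from coordinates. Finally, we show that the Liouville
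theorem on quasi-periodic motion has no nonholonomic counterpart, even for
separable systems with an invariant volume.

The proofs rest on the following observation. Near the equilibrium each level
set of the integrals has $2^r$ branches over the configuration space. To be
closed along the constraints is a linear condition, so it also holds for the
alternating sums of these branches. A sum which is singular along several
caustics at once forces the bracket to behave like a conformally symplectic one
in the corresponding directions. The energy equation then determines which of
the sums can be nonzero simultaneously.

\section{Preliminaries}

\subsection{The nonholonomic Hamilton-Jacobi equation}

Let $L$ be a lagrangian of mechanical type on $TQ$, with Legendre
transformation $FL$, and let $D\subset TQ$ be the constraint distribution. The
Hamilton-Jacobi problem of \cite{ILM} asks for a 1-form $\hat\gamma$ on $Q$,
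with values in $FL(D)$, such that
\begin{equation}\label{nhhj}
d\hat\gamma|_{D\times D}=0,\qquad d(H\circ\hat\gamma)|_D=0 .
\end{equation}
The image of a solution is invariant under the nonholonomic flow.

\subsection{\v{C}aplygin systems}

Suppose that $Q\longrightarrow N=Q/G$ is a principal bundle, that $D$ is the
horizontal distribution of a principal connection and that $L$ is invariant.
Put $r=\dim N$, and let $Y^\hor$ be the horizontal lift of a vector field $Y$
on $N$. The kinetic metric $\langle\,,\rangle$ restricted to $D$ and the
potential induce a metric $g$ and a function $V$ on $N$. From now on
$H=\frac12|p|^2+V$ is the reduced hamiltonian on $T^*N$. The {\bf gyroscopic
tensor} \cite{GNMa} is defined by
\[
g(T(Y,Z),W)=\langle [Y^\hor,Z^\hor]-[Y,Z]^\hor,W^\hor\rangle .
\]
The reduced nonholonomic bracket and the reduced dynamics are
\[
\{F,F'\}=\frac{\partial F}{\partial x}\cdot\frac{\partial F'}{\partial p}
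-\frac{\partial F}{\partial p}\cdot\frac{\partial F'}{\partial x}
-p\Big(T\Big(\frac{\partial F}{\partial p},\frac{\partial F'}{\partial p}\Big)\Big),
\qquad X_{nh}(F)=\{F,H\}.
\]
For a 1-form $\gamma$ on $N$ we write
\[
\delta\gamma=d\gamma-\gamma\circ T,\qquad\text{so that}\quad
\delta(f\gamma)=df\wedge\gamma+f\,\delta\gamma .
\]
If $Y$ is the vector field dual to $\gamma$ and $\hat\gamma=FL\circ Y^\hor$,
then $d\hat\gamma(Z^\hor,W^\hor)=\delta\gamma(Z,W)$. Hence the invariant
solutions of (\ref{nhhj}) correspond to the solutions of
\begin{equation}\label{red}
\delta\gamma=0,\qquad H\circ\gamma=E .
\end{equation}

We call $T$ {\bf vectorial} if there is a 1-form $\theta$ with
$\gamma\circ T=\gamma\wedge\theta$ for every $\gamma$. If $\theta=d\phi$, we
write $T=T_\phi$ and, following \cite{GNMa}, we call $T$ {\bf $\phi$-simple}.
In this case $e^{-\phi}X_{nh}$ is hamiltonian, that is, the system has a
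reducing multiplier. Moreover $\delta\gamma=e^{-\phi}d(e^\phi\gamma)$, and the
substitution $\gamma=e^{-\phi}dW$ turns (\ref{red}) into a classical
Hamilton-Jacobi equation \cite{OFBZ}.

\begin{remark}\label{realize}
Every triple $(g,V,T)$ on an open subset of $\R^r$ comes from a \v{C}aplygin
system with bracket-generating constraints. Add cyclic coordinates $z^{ab}$,
$a<b$, with the constraints $\dot z^{ab}=x^a\dot x^b$. Extend $g$ by declaring
the vectors $\partial/\partial z^{ab}-T(\partial_a,\partial_b)^\hor$ to be
orthonormal and orthogonal to $D$.
\end{remark}

\subsection{Complete solutions}

All the data will be real analytic, all the statements will concern germs at an
equilibrium $x=0$, $p=0$, and $r\geq3$. We choose coordinates in which $g$ is
euclidean at the origin and
\[
V=\frac12\sum_i\omega_i^2(x^i)^2+O(3).
\]
The frequencies $\omega_i$ are real or purely imaginary. The equilibrium is
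{\bf nonresonant} if they are linearly independent over $\mathbb Q$.

\begin{definition}
The system is {\bf Liouville integrable} if there are analytic germs
$F_1,\dots,F_r$ such that $\{F_a,F_b\}=\{F_a,H\}=0$ and
$dF_1\wedge\dots\wedge dF_r\not\equiv0$.
\end{definition}

Where $\partial F/\partial p$ is invertible, the level sets of $F$ are locally
graphs of 1-forms $\gamma$. Since
$\{p_i-\gamma_i,p_j-\gamma_j\}=\delta\gamma(\partial_i,\partial_j)$ on such a
graph, the commutation relations say precisely that all these forms satisfy
(\ref{red}). They are the {\bf members} of a complete solution.

\begin{example}\label{exst} (St\"ackel systems with $r$ clocks)
{\rm
Let $(y^i)$ be coordinates and let $\rho_1,\dots,\rho_r$ be arbitrary positive
functions of all of them. Put $\eta^i=dy^i/\rho_i$ and define $T$ by
$\delta\eta^i=0$, that is,
\[
dy^i\circ T=dy^i\wedge d\log\rho_i .
\]
Take functions $u_i(y^i)$ and an invertible matrix $(S_i^a(y^i))$. Write
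$p=\sum\pi_i\eta^i$ and define $K_1,\dots,K_r$ and $H$ by
\begin{equation}\label{st}
\pi_i^2+u_i(y^i)=\sum_aS_i^a(y^i)K_a,\qquad H=\frac12\sum_aK_a .
\end{equation}
We assume that the kinetic part of $H$ is positive definite. The level sets
$K=\lambda$ are the graphs of the forms
\[
\gamma=\sum_i\pm\Big(\sum_aS_i^a(y^i)\lambda_a-u_i(y^i)\Big)^{1/2}\eta^i ,
\]
which satisfy $\delta\gamma=0$. So the system is Liouville integrable, with
integrals quadratic in the momenta. Its equations of motion are
\[
\dot y^i=\rho_i\frac{\partial H}{\partial\pi_i},\qquad
\dot\pi_i=-\rho_i\frac{\partial H}{\partial y^i}.
\]
If all the $\rho_i$ coincide, this is a classical St\"ackel system after a
change of time.
}
\end{example}

\section{Complete solutions near an equilibrium}

Throughout this section the system is Liouville integrable and the equilibrium
is nonresonant. We first improve the integrals. The following lemma takes the
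place of Ito's theorem \cite{Ito} in the hamiltonian theory, although it says
nothing about the flow on the level sets.

\begin{lemma}\label{adapted}
There are analytic first integrals in involution, even in $p$, of the form
\[
I_i=p_i^2+\omega_i^2(x^i)^2+O(3),\qquad 1\leq i\leq r .
\]
Every first integral is a formal power series in $I_1,\dots,I_r$.
\end{lemma}

\begin{proof}
The linear part $X_0$ of $X_{nh}$ acts semisimply on polynomials. By
nonresonance its kernel is generated by the $p_i^2+\omega_i^2(x^i)^2$. Hence
$X_0$ maps the polynomials even in $p$ onto the odd ones. Since $X_{nh}$
reverses parity, we can construct, degree by degree, even formal integrals
$\hat I_i$ with these quadratic parts. The lowest term of any formal integral
lies in $\ker X_0$, so every formal integral is a series in the $\hat I_i$.

We use the following theorem of Malgrange \cite{Mal}. Let
$\vartheta_1,\dots,\vartheta_r$ be germs of holomorphic 1-forms which are
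independent outside a set of codimension at least two. If
$\vartheta=\hat M\,d\hat f$ for formal series $\hat f_i$ and an invertible
formal matrix $\hat M$, then $\vartheta=M\,df$ with $f$ and $M$ holomorphic and
$M$ invertible.

Let $\mathcal N$ be the module of germs of holomorphic 1-forms $\vartheta$ with
$\vartheta\wedge dF_1\wedge\dots\wedge dF_r=0$. By flatness, its completion
$\hat{\mathcal N}$ consists of the formal forms with the same property. Such a
form is a combination of the $d\hat I_i$ over the field of fractions. By
Cramer's rule, each coefficient becomes a power series when multiplied by
$\det(\partial\hat I/\partial x)$ or by $\det(\partial\hat I/\partial p)$.
These determinants are coprime, because their initial forms are multiples of
$x^1\cdots x^r$ and $p_1\cdots p_r$. Therefore the $d\hat I_i$ are a basis of
$\hat{\mathcal N}$.

By Nakayama's lemma there is another basis $\vartheta_1,\dots,\vartheta_r$
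contained in $\mathcal N$. It also has two coprime minors, so Malgrange's
theorem applies. The resulting functions $f_i$ are first integrals, and thus
series in $\hat I$, with invertible linear part. We take for $I_i$ the real
parts of suitable linear combinations of the $f_i-f_i(0)$. They are even, being
series in $\hat I$. They are in involution because $dI_i\in\mathcal N$.
\end{proof}

From now on the complete solution is the one defined by $I=\lambda$.

\subsection{The branches of a level set}

Put $x=\varepsilon z$, $\lambda=\varepsilon^2\Lambda$ and
$w_i=\Lambda_i-\omega_i^2(z^i)^2$. Let $(z,\Lambda)$ vary in a ball on whose
closure all the $w_i$ are positive, and let $\mathcal U$ be the open set of the
corresponding $(x,\lambda)$, for small $\varepsilon>0$. For each
$s\in\{\pm1\}^r$, the implicit function theorem gives on $\mathcal U$ a member
$\gamma^s=\sum p^s_i\,dx^i$, analytic in $\varepsilon$, with
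\[
p_i^s=\varepsilon\,s_i\sqrt{w_i}+O(\varepsilon^2).
\]
The coefficients of this expansion are given by polynomials in $z$ and the
$(s_j\sqrt{w_j})^{\pm1}$, the same ones for all $s$. Since $H$ is a series in
$I$,
\begin{equation}\label{sphere}
|\gamma^s|^2\ \text{does not depend on } s .
\end{equation}
For $A\subset\{1,\dots,r\}$ put $s^A=\prod_{i\in A}s_i$ and
\[
\gamma_A=2^{-r}\sum_ss^A\gamma^s,\qquad\text{so that}\quad
\gamma^s=\sum_As^A\gamma_A\quad\text{and}\quad\delta\gamma_A=0 .
\]
Let $\F$ be the family of the sets $A$ with $\gamma_A\not\equiv0$. Its elements
have odd cardinality, because $\gamma^{-s}=-\gamma^s$. It contains the
singletons, because $\gamma_{\{i\}}=\varepsilon\sqrt{w_i}\,dx^i+O(\varepsilon^2)$.
The coefficients of the expansion of $\gamma_A$ lie in
\[
\mathcal M_A=\Big(\prod_{i\in A}\sqrt{w_i}\Big)\,\R[z,w_1^{\pm1},\dots,w_r^{\pm1}].
\]
On this space the derivative with respect to $z^i$, with $\Lambda$ fixed, is
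$D_i=\partial/\partial z^i-2\omega_i^2z^i\,\partial/\partial w_i$.

\subsection{An interlude: two algebraic lemmas}

We denote by $E_A$ the span of the covectors $dz^i$, $i\in A$.

\begin{lemma}\label{symbol}
Let $A\neq\emptyset$ and let $\beta=\sum\beta_i\,dz^i\neq0$ satisfy
$\beta_i\in\mathcal M_A$ and $D_i\beta_j=D_j\beta_i$. Then $\beta_i\neq0$ for
$i\in A$. Suppose moreover that
\[
\sum_{i,j}q^{ij}D_i\beta_j+\sum_i\ell^i\beta_i=0,\qquad q^{ij},\ell^i\in\R[z].
\]
Then $\sum q^{ij}\xi_i\xi_j=0$ for all $\xi\in E_A$. If all the $q^{ij}$ are
zero, then $\ell^i=0$ for $i\in A$.
\end{lemma}

\begin{proof}
Grade $\mathcal M_A$ by the total degree in the $w_i$, $i\in A$, and let
$\bar\beta$ be the part of $\beta$ of lowest degree. The part of $D_i$ which
lowers the degree is $\bar D_i=-2\omega_i^2z^i\,\partial/\partial w_i$ for
$i\in A$, and $\bar D_i=0$ otherwise. Extend the scalars to the rational
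functions of $z$ and of the $w_l$, $l\notin A$. The exponents of the $w_i$,
$i\in A$, are never integers, so the corresponding $\bar D_i$ are commuting
bijections. A nonzero polynomial in them is injective, as one sees from the
lexicographically lowest monomial.

Fix $i\in A$ and put $W=\bar D_i^{-1}\bar\beta_i$. From
$\bar D_i\bar\beta_j=\bar D_j\bar\beta_i$ we get $\bar\beta_j=\bar D_jW$ for
all $j$. Hence $W\neq0$, and the first assertion follows. The lowest part of
the relation is $\sum q^{ij}\bar D_i\bar D_jW=0$, or $\sum\ell^i\bar D_iW=0$ if
$q=0$. Injectivity gives the other two assertions.
\end{proof}

A covector $\xi$ is called {\bf characteristic} for a tensor
$C:\Lambda^2\R^r\longrightarrow\R^r$ if $\xi\wedge(\xi\circ C)=0$. Define a
graph on $\{1,\dots,r\}$ by joining $i$ and $j$ when every $\xi\in E_{\{i,j\}}$
is characteristic.

\begin{lemma}\label{cut}
For each edge $ij$ there is a unique covector $\theta_{ij}$ such that
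$\xi\circ C=\xi\wedge\theta_{ij}$ for all $\xi\in E_{\{i,j\}}$. If $C$ is not
vectorial, there is a partition $\{1,\dots,r\}=B\sqcup\{v\}\sqcup B'$, with $B$
and $B'$ nonempty, such that no edge joins $B$ to $B'$.
\end{lemma}

\begin{proof}
Write $dz^i\circ C=dz^i\wedge a$ and $dz^j\circ C=dz^j\wedge a'$. Polarization
gives $dz^i\wedge dz^j\wedge(a'-a)=0$, so $a'-a=c\,dz^i+c'dz^j$. Then
$\theta_{ij}=a+c\,dz^i$ is the only possible choice.

The covectors of two edges which meet at $i$ differ by a multiple of $dz^i$.
Along a simple cycle these differences add up to zero, and therefore all of
them vanish. If the partition does not exist, the graph is 2-connected. Then
every vertex lies on an edge and any two edges lie on a simple cycle. So all
the $\theta_{ij}$ are equal and $C$ is vectorial.
\end{proof}

\section{Reducing multipliers and splitting}

\begin{definition}\label{defsplit}
The complete solution {\bf splits} if there is a family
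$\Pi(x,\lambda)\neq0,1$ of orthogonal projectors of $T_x^*N$, analytic at
$(0,0)$, such that:
\begin{enumerate}
\item every member $\gamma$ satisfies $\delta(\Pi\gamma)=0$ and
$\delta(\gamma-\Pi\gamma)=0$;
\item the reflection $p\mapsto p-2\Pi(x,I(x,p))p$ preserves all the first
integrals.
\end{enumerate}
\end{definition}

The model is a separation $W=W'(y')+W''(y'')$ in two mutually orthogonal groups
of coordinates, where $\Pi\,dW=dW'$.

\begin{theorem}\label{main}
Suppose that an analytic \v{C}aplygin system with $r\geq3$ degrees of freedom
is Liouville integrable at a nonresonant equilibrium. Then at least one of the
following holds:
\begin{itemize}
\item[(i)] $T$ is $\phi$-simple, so the system has a reducing multiplier;
\item[(ii)] the complete solution splits.
\end{itemize}
\end{theorem}

We say that a proper nonempty subset $B\subset\{1,\dots,r\}$ {\bf divides} a
family of sets if each of them is contained in $B$ or in its complement. The
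theorem is the combination of the next two propositions.

\begin{proposition}\label{divide}
If $T$ is not $\phi$-simple, then it is not vectorial and some subset divides
$\F$.
\end{proposition}

\begin{proof}
Let $T_m$, of degree $m$, be the first homogeneous term in the Taylor series of
$T$ which is not $\phi$-simple. Then $T=T_\phi+T_m+O(m+1)$ for a polynomial
$\phi$ with $\phi(0)=0$. For $A\in\F$, the form $\gamma'=e^\phi\gamma_A$
satisfies $d\gamma'=\gamma'\circ(T-T_\phi)$, so the right-hand side is closed.
In the variables $z$ the tensor $T-T_\phi$ becomes
$\varepsilon^{m+1}T_m(z)+O(\varepsilon^{m+2})$. Hence the first nonzero
coefficient $\beta$ in the expansion of $\gamma_A$ satisfies
\[
d\beta=0,\qquad d(\beta\circ T_m)=0 .
\]
Lemma \ref{symbol} applies to each component of the second equation, and gives
\begin{equation}\label{char}
\xi\wedge(\xi\circ T_m(z))=0\qquad\text{for all } z,\ A\in\F\text{ and }\xi\in E_A .
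\end{equation}

Suppose that $T_m$ were vectorial, with 1-form $\theta$. The second equation
would read $\beta\wedge d\theta=0$. Taking $A=\{i\}$, we would get
$dz^i\wedge d\theta=0$ for every $i$, and so $d\theta=0$, since $r\geq3$. This
contradicts the choice of $m$. Thus neither $T_m$ nor $T$ is vectorial, and we
may apply Lemma \ref{cut} to $T_m(z)$ for some $z$. By (\ref{char}), no element
of $\F$ meets both $B$ and $B'$.

Let $U$ be the span of the $\gamma_A$ with $A\cap B\neq\emptyset$, and define
$U'$ in the same way with $B'$. An element $A\in\F$ which meets $B$ is
contained in $B\cup\{v\}$ and has odd cardinality, so it is determined by
$A\cap B$. The same holds for an element $A'$ which meets $B'$. Put $s_v=1$ in
$|\gamma^s|^2$. The coefficient of $s^{A\cap B}s^{A'\cap B'}$ is then
$2g(\gamma_A,\gamma_{A'})$, and (\ref{sphere}) shows that $U\perp U'$.

Suppose that some $A\in\F$ meets $B$ and contains $v$. By Lemma \ref{symbol},
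the leading coefficient of $\gamma_A$ has a nonzero $v$-th component. Hence
$\gamma_A$ and the $\gamma_{\{j\}}$, $j\in B$, are independent at a generic
point, where $\dim U\geq|B|+1$. This cannot happen for both $B$ and $B'$,
because $|B|+|B'|+2>r$. Therefore $B$ or $B'$ divides $\F$.
\end{proof}

\begin{proposition}\label{projector}
If $B$ divides $\F$, the complete solution splits, and $\Pi(0,0)$ is the
projector onto the span of the $dx^i$, $i\in B$. Moreover
$|\Pi(x,I)p|^2=P(x,I)$ for an analytic germ $P(x,\lambda)$.
\end{proposition}

\begin{proof}
As above, (\ref{sphere}) shows that the span of the $\gamma_A$ with
$A\subset B$ is orthogonal to the span of the remaining ones. Because of the
singletons, their dimensions are $|B|$ and $r-|B|$. On $\mathcal U$, let $\Pi$
be the orthogonal projector onto the first span. Then
\begin{equation}\label{pis}
\Pi\gamma^s=\sum_{A\subset B}s^A\gamma_A,\qquad
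\gamma^s-2\Pi\gamma^s=\gamma^{s'},
\end{equation}
where $s'$ is obtained from $s$ by changing the signs in $B$. The function
$|\Pi\gamma^s|^2$ depends only on the signs in $B$. By (\ref{sphere}) it also
depends only on the other signs, so it is independent of $s$.

We have to show that $\Pi$ extends analytically to the origin. The monomials
$p^A=\prod_{i\in A}p_i$ span the local algebra of the map $(x,p)\mapsto(x,I)$.
By the Weierstrass preparation theorem there are analytic germs $c_{i,A}$ with
\[
p_i^2=\sum_Ac_{i,A}(x,I)\,p^A .
\]
The terms of degree two show that $c_{i,\{j,k\}}(0,0)=0$. Write
$|\Pi p|^2=\sum q^{ij}p_ip_j$, with $q$ symmetric, and substitute these
expressions for the squares. We obtain a combination of the $p^A$ which takes
the same value on the $2^r$ branches. The matrix $((p^s)^A)_{s,A}$ is
invertible for small $\varepsilon>0$, since after rescaling its columns it
tends to $(s^A)$. So the coefficient of each $p^A$, $A\neq\emptyset$, vanishes.
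Together with $\Pi^2=\Pi$, this gives in particular
\[
2q^{jk}+\sum_iq^{ii}c_{i,\{j,k\}}(x,\lambda)=0\quad(j<k),\qquad
\sum_{a,b}q^{ia}g_{ab}(x)q^{bi}-q^{ii}=0 .
\]

These are $r(r+1)/2$ analytic equations for the entries of $q$. At
$(x,\lambda)=(0,0)$ they are solved by the diagonal matrix $q_0$ with entries
$1$ in $B$ and $0$ outside $B$. Their jacobian there is diagonal, with entries
$2$ and $\pm1$. Hence they have a unique solution near $q_0$, which is analytic
at the origin. Since $q\to q_0$ as $\varepsilon\to0$, this solution extends
$q$.

It remains to check the required identities, with
$P=\sum_iq^{ii}c_{i,\emptyset}$. They are analytic in $(x,\lambda)$ or
meromorphic in $(x,p)$, because the derivatives of a member are given by
$-(\partial I/\partial p)^{-1}\partial I/\partial x$. By (\ref{pis}) and the
preceding argument they hold on an open set, and therefore everywhere.
\end{proof}

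The second alternative can be excluded by looking at the cubic part of the
potential. Take the $x^i$ to be normal coordinates of $g$, and call a triple of
distinct indices {\bf coupled} if $\partial_i\partial_j\partial_kV(0)\neq0$.

\begin{corollary}\label{cubic}
Under the hypotheses of Theorem \ref{main}, suppose that no subset divides the
family of coupled triples. Then $T$ is $\phi$-simple.
\end{corollary}

\begin{proof}
Suppose that it is not. By Proposition \ref{divide}, it is enough to prove that
every coupled triple $\{i,j,k\}$ belongs to $\F$. The components of $T(0)$ with
three distinct indices vanish: this follows from (\ref{char}) if $m=0$, and
$T(0)$ is vectorial if $m>0$. Let
\[
\alpha_ix^ip_jp_k+\alpha_jx^jp_ip_k+\alpha_kx^kp_ip_j+\alpha\,x^ix^jx^k
\]
be the part of the cubic term $I_i^{(3)}$ of $I_i$ which involves the three
modes. The corresponding part of $X_{nh}(I_i)=0$ reads
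\begin{gather*}
\alpha_i+\alpha_j+\alpha_k=0,\qquad
\alpha=\omega_k^2\alpha_i+\omega_i^2\alpha_k=\omega_j^2\alpha_i+\omega_i^2\alpha_j,\\
\alpha-\omega_k^2\alpha_j-\omega_j^2\alpha_k=2\,\partial_i\partial_j\partial_kV(0).
\end{gather*}
If $\alpha_i=0$, the first line makes all four coefficients zero, in
contradiction with the second. Now the coefficient of $\varepsilon^2$ in
$p_i^s$ is $-I_i^{(3)}(z,s\sqrt w)/(2s_i\sqrt{w_i})$. Its component along
$s_is_js_k$ contains the term $-\frac12\alpha_iz^i\sqrt{w_jw_k/w_i}$, and so it
is not zero.
\end{proof}

\begin{remark}
Integrable systems as in the corollary do exist. Consider the periodic Toda
lattice $V=\sum_{j\in\mathbb Z/7}e^{q_{j+1}-q_j}$, restricted to $q_{-j}=-q_j$,
with $T=0$. It is one of the integrable lattices of \cite{AdvM}. Its modes are
$q_j=\sin(2\pi jk/7)$, $k=1,2,3$, with the nonresonant frequencies
$2\sin(\pi k/7)$. They are coupled, since
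$\sum_j\prod_{k}\cos\big(\pi k(2j+1)/7\big)=7/4$. So a \v{C}aplygin system
whose reduced metric and potential are $C^3$-close to these, with a nonresonant
equilibrium, can be Liouville integrable only if it has a reducing multiplier.
\end{remark}

\section{Separation of variables}

Let $\nabla$ be the metric connection on $N$ whose torsion is $T$. Then
\[
\delta\gamma(Y,Z)=(\nabla_Y\gamma)(Z)-(\nabla_Z\gamma)(Y).
\]
Thus $\delta\gamma=0$ means that $\nabla\gamma$ is symmetric. In this case
$d(\gamma\circ T)=0$, that is,
\begin{equation}\label{bianchi}
\cyc\Big[\nabla\gamma\big(Y,T(Z,W)\big)
+\gamma\big((\nabla_YT)(Z,W)+T(T(Y,Z),W)\big)\Big]=0 .
\end{equation}
For distinct $i,j,k$ we define the following functions of an orthonormal frame
$(e_i)$:
\begin{align*}
a_{ik}&=g(T(e_i,e_k),e_i),\qquad\qquad \tau^i_{jk}=g(T(e_j,e_k),e_i),\\
\zeta^i_{jk}&=g\Big((\nabla_{e_j}T)(e_k,e_i)+(\nabla_{e_k}T)(e_i,e_j)
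+\cyc T(T(e_i,e_j),e_k),\;e_i\Big).
\end{align*}
Consider a frame at which all the $\tau$ vanish, and an infinitesimal rotation
$\dot e_i=\sum_l\Omega_{il}e_l$, with $\Omega$ skew-symmetric. Then
\begin{equation}\label{tangent}
\dot\tau^i_{jk}=(a_{jk}-a_{ik})\,\Omega_{ij}-(a_{kj}-a_{ij})\,\Omega_{ik}.
\end{equation}
If all the differences $a_{jk}-a_{ik}$ are nonzero, a solution of $\dot\tau=0$
is determined by $\Omega_{12}$.

\subsection{The frame of a completely split solution}\label{frames}

In this subsection the system is Liouville integrable at a nonresonant
equilibrium, and $\F$ consists only of the singletons. Apply Proposition
\ref{projector} to each of them. We obtain an analytic orthonormal coframe
$\xi^i(x,\lambda)$, with $\xi^i(0,0)=dx^i$, and analytic functions
$P_i=\lambda_i-\omega_i^2(x^i)^2+\cdots$, where the omitted terms have degree
at least three if $\lambda$ is given degree two. The members are
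\[
\gamma=\sum_i\pm\sqrt{P_i}\,\xi^i,\qquad\text{with}\quad
\delta\big(\sqrt{P_i}\,\xi^i\big)=0 .
\]
Let $(e_i)$ be the dual frame. Vector fields on $N$ always differentiate with
$\lambda$ fixed, and the functions $a$, $\tau$, $\zeta$ are evaluated on this
frame.

We have $2P_i\,\delta\xi^i=\xi^i\wedge dP_i$. So $\delta\xi^i(e_j,e_k)=0$ for
distinct $i,j,k$. Then $g(\nabla_{e_j}e_i,e_k)$ is symmetric in $j,k$ and
skew-symmetric in $i,k$, and therefore it vanishes. Putting
$\kappa_{ij}=\delta\xi^i(e_i,e_j)$, we get, for $j\neq i$,
\begin{equation}\label{lame}
e_j(P_i)=2\kappa_{ij}P_i,\qquad
\nabla_{e_i}e_i=\sum_{l\neq i}\kappa_{il}e_l,\qquad
\nabla_{e_i}e_j=-\kappa_{ij}e_i .
\end{equation}
Moreover $d\xi^i(e_j,e_k)=\tau^i_{jk}$. Hence the $\tau$ are the obstruction to
the existence of coordinates adapted to the frame.

\begin{lemma}\label{coords}
If all the $\tau$ vanish, there are coordinates $y^i(x,\lambda)$, positive
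functions $\rho_i(x,\lambda)$ and functions $f_i$, all of them analytic, such
that
\begin{equation}\label{sep}
\gamma=\sum_i\pm\sqrt{f_i(y^i,\lambda)}\;\eta^i,\qquad
\eta^i=\frac{dy^i}{\rho_i},\qquad\delta\eta^i=0 .
\end{equation}
The functions $y^i(\cdot,\lambda)$ and $\rho_i(\cdot,\lambda)$ are determined
by the 1-form $\xi^i(\cdot,\lambda)$.
\end{lemma}

\begin{proof}
The equation $\xi^i=0$ is integrable. Let $y^i$ be its first integral which
equals $x^i$ on the $x^i$-axis. The form $\sum_{j\neq i}\kappa_{ij}\xi^j$ is
closed on the leaves, since there it equals $\frac12d\log|P_i|$ wherever
$P_i\neq0$. Let $\psi_i$ be its primitive along the leaves which vanishes on
the axis. Then $\eta^i=e^{\psi_i}\xi^i$ satisfies $\delta\eta^i=0$, and
$f_i=e^{-2\psi_i}P_i$ is constant on the leaves.
\end{proof}

To prove that the $\tau$ vanish, we use $(x,P)$ as coordinates instead of
$(x,\lambda)$. We expand in powers of $P$, with coefficients in the field
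$\mathbb K$ of meromorphic functions of $x$. The {\bf order} of a function $f$
and its leading form $\lead f\in\mathbb K[P]$ refer to this expansion. The
frame at $P=0$ is denoted by $\bar e_i(x)$. By (\ref{lame}),
\begin{equation}\label{ei}
e_i=v_i(x)\frac{\partial}{\partial P_i}
+\text{an operator which does not lower the order},
\end{equation}
where $v_i=e_i(P_i)|_{P=0}=-2\omega_i^2x^i+O(2)$ is not identically zero.

The operator $L_i=\partial/\partial P_i+1/(2P_i)$ maps $P_i\,\mathbb K[P]$
bijectively onto $\mathbb K[P]$. Its inverse is
\[
J_iP^n=\frac{P_i\,P^n}{n_i+3/2}.
\]
In the basis $P^n/\prod_l\Gamma(n_l+3/2)$ the $J_i$ act as multiplication by
independent variables. So every nonzero linear combination of them is
injective.

\begin{proposition}\label{tau}
Suppose that at some frame $(\bar e_i(x_1))$ the solutions $\Omega$ of
$\dot\tau=0$ form a space of dimension at most one. Then all the $\tau$ and all
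the $\zeta$ vanish on the frames $(e_i(x,\lambda))$.
\end{proposition}

\begin{proof}
By (\ref{lame}), $P_i$ divides $[e_j,e_k](P_i)$ and $e_l(P_i)$, $l\neq i$. So
it divides $\tau^i_{jk}\,e_i(P_i)$, and therefore
\begin{equation}\label{div}
P_i\ \text{divides}\ \tau^i_{jk}.
\end{equation}
In particular the $\tau$ vanish on the frames $(\bar e_i)$; this does not use
the hypothesis. The cyclic sum of $g(T(\cdot,\cdot),\cdot)$ is a 3-form on $N$,
and we see that it is zero. Thus, on any frame,
\begin{equation}\label{trace}
\tau^i_{jk}+\tau^j_{ki}+\tau^k_{ij}=0 .
\end{equation}

Next we apply (\ref{bianchi}) to $\gamma=\sqrt{P_i}\,\xi^i$ and the vectors
$e_i,e_j,e_k$. By (\ref{lame}), the only nonzero components of the symmetric
tensor $\nabla\gamma/\sqrt{P_i}$ are $e_i(P_i)/(2P_i)$, $\kappa_{il}$ and
$-\kappa_{li}$, in the places $ii$, $il$ and $ll$, respectively ($l\neq i$).
Writing $T^l_{ab}=g(T(e_a,e_b),e_l)$, we also have
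\[
e_i(\tau^i_{jk})=g((\nabla_{e_i}T)(e_j,e_k),e_i)
+\sum_{l\neq i}\kappa_{il}T^l_{jk}+\kappa_{ij}T^i_{ki}+\kappa_{ik}T^i_{ij}.
\]
All these terms appear in (\ref{bianchi}), which becomes
\begin{equation}\label{transport}
e_i(\tau^i_{jk})+\frac{e_i(P_i)}{2P_i}\,\tau^i_{jk}+\zeta^i_{jk}
=\kappa_{ji}\tau^j_{ki}+\kappa_{ki}\tau^k_{ij}.
\end{equation}

Suppose that the $\tau$ are not all zero. Let $n\geq1$ be their least order,
and let $t^i_{jk}$ be their parts of degree $n$. By (\ref{ei}) and
(\ref{transport}), $\zeta^i_{jk}$ has order at least $n-1$, and its part of
degree $n-1$ is $-v_iL_it^i_{jk}$.

By hypothesis there is an analytic function $\mu$ on the frame bundle such that
$(x,\mu,\tau)$ is an immersion near $(\bar e_i(x_1))$. Hence each $\zeta$ is an
analytic function of $(x,\mu)$ plus an analytic combination of the $\tau$. On
our frames write $\mu=\mu|_{P=0}+\nu$. Then, up to terms of order at least $n$,
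each $\zeta$ is a power series in the single function $\nu$, with coefficients
depending on $x$. Different nonzero powers of $\nu$ have different orders. So
the parts of degree $n-1$ of all the $\zeta$ are $\mathbb K$-multiples of one
polynomial $\Phi$, which is $0$, $1$ or a power of $\lead\nu$.

Using (\ref{div}) we obtain $t^i_{jk}=c^i_{jk}J_i\Phi$ with
$c^i_{jk}\in\mathbb K$. Now (\ref{trace}) gives
\[
\big(c^i_{jk}J_i+c^j_{ki}J_j+c^k_{ij}J_k\big)\Phi=0 .
\]
Thus $\Phi=0$ or all the $c^i_{jk}$ vanish. In both cases all the $t^i_{jk}$
vanish, a contradiction. Therefore $\tau=0$, and (\ref{transport}) gives
$\zeta=0$.
\end{proof}

\subsection{Systems with a generic gyroscopic tensor}

\begin{definition}\label{nondeg}
The gyroscopic tensor is {\bf nondegenerate} if, at the frame
$(\partial/\partial x^i)$ of the normal modes at the equilibrium,
\begin{itemize}
\item[(a)] $a_{ik}\neq a_{jk}$ for all distinct $i,j,k$;
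\item[(b)] no nonzero infinitesimal rotation annihilates all the functions
$\tau$ and $\zeta$.
\end{itemize}
\end{definition}

This is a Zariski open condition on the values of $T$ and $\nabla T$ at the
equilibrium. Example \ref{last} shows that it is nonempty, and hence dense, for
every $r\geq3$, and that it is compatible with integrability.

\begin{theorem}\label{stackel}
Consider an analytic \v{C}aplygin system with $r\geq3$ degrees of freedom, near
a nonresonant equilibrium at which $T$ is nondegenerate. Then the following
conditions are equivalent:
\begin{itemize}
\item[(i)] the system is Liouville integrable;
\item[(ii)] in suitable analytic coordinates it is a St\"ackel system with $r$
clocks, as in Example \ref{exst}.
\end{itemize}
\end{theorem}

\begin{proof}
($\Longleftarrow$) This was shown in Example \ref{exst}.

($\Longrightarrow$) An edge $ij$ in the graph of $T(0)$ would give
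$a_{ik}=\theta_{ij}(e_k)=a_{jk}$, by Lemma \ref{cut}. So, by (a), the graph has
no edges. In particular $T(0)$ is not vectorial, and (\ref{char}) holds with
$T_m=T(0)$. It follows that $\F$ consists of the singletons.

By (a) and (\ref{tangent}), Proposition \ref{tau} applies with $x_1=0$. Hence
$\tau=\zeta=0$ on the frames $(e_i(x,\lambda))$. By (b), the map
$(x,\tau,\zeta)$ is injective near the frame of the normal modes. So the frames
do not depend on $\lambda$, and neither do the $y^i$ and $\rho_i$ of Lemma
\ref{coords}.

The energy equation for (\ref{sep}) is
\[
\sum_i|\eta^i|^2f_i(y^i,\lambda)=2E(\lambda)-2V,\qquad
2E(\lambda)=\sum_a\lambda_a+O(|\lambda|^2).
\]
Put $u_i=-f_i(y^i,0)$ and $S_i^a=(\partial f_i/\partial\lambda_a)(y^i,0)$. The
matrix $S$ is the identity at the origin. The terms of degree zero and one in
$\lambda$ give
\[
\sum_i|\eta^i|^2u_i=2V,\qquad\sum_i|\eta^i|^2S_i^a=1 .
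\]
Define the $K_a$ by the first equation in (\ref{st}). Since the $\eta^i$ are
orthogonal, $2H=\sum_i|\eta^i|^2(\pi_i^2+u_i)=\sum_aK_a$.
\end{proof}

\subsection{Three degrees of freedom}

\begin{theorem}\label{three}
Suppose that an analytic \v{C}aplygin system with three degrees of freedom is
Liouville integrable at a nonresonant equilibrium. Then at least one of the
following holds:
\begin{itemize}
\item[(i)] $T$ is $\phi$-simple.
\item[(ii)] One variable separates. There are coordinates $y^i$ and positive
functions $\rho,\rho_3$, all independent of $\lambda$, such that every member
has locally the form
\[
\gamma=\frac{\beta_1(y^1,y^2)\,dy^1+\beta_2(y^1,y^2)\,dy^2}{\rho}
+\frac{\beta_3(y^3)\,dy^3}{\rho_3}.
\]
\item[(iii)] All the variables separate, as in (\ref{sep}). The $y^i$ and
$\rho_i$ depend on at most one constant, in the sense that their differentials
with respect to $\lambda$, at all the points $x$, are proportional.
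\end{itemize}
\end{theorem}

\begin{proof}
Assume that (i) fails. By Proposition \ref{divide}, $\{1,2,3\}\notin\F$, so
Section \ref{frames} applies. The $\tau$ vanish on the frame $(\bar e_i(x))$,
by (\ref{div}). On this frame put
\[
b_1=a_{21}-a_{31},\qquad b_2=a_{32}-a_{12},\qquad b_3=a_{13}-a_{23}.
\]
These functions of $x$ are not all zero, since $T$ is not vectorial. The
equations $\dot\tau=0$ read $b_1\Omega_{23}=b_2\Omega_{31}=b_3\Omega_{12}$.

We first show that (ii) holds if $b_3\equiv0$ and $\xi^3$ is independent of
$\lambda$. The condition $b_3\equiv0$ gives a 1-form $\theta$ with
$\xi\circ T=\xi\wedge\theta$ for every $\xi$ which annihilates $\bar e_3$. So
the $\tau$ vanish on all the frames with $e_3=\bar e_3$, and Lemma \ref{coords}
gives the last summand of $\gamma$. Let $y^1,y^2$ be independent first
integrals of $\bar e_3$. The rest $\gamma'$ of $\gamma$ is a combination of
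$dy^1$ and $dy^2$, and $d\gamma'+\theta\wedge\gamma'=0$. Choose $\rho$ with
$\partial\log\rho/\partial y^3=\theta(\partial/\partial y^3)$. Then the
components of $\rho\gamma'$ do not depend on $y^3$, as required.

Up to a permutation of the indices, there are three cases.

\smallskip
{\it Case 1: no $b_i$ vanishes identically.} Choose $x_1$ where
$b_1b_2b_3\neq0$. Proposition \ref{tau} gives $\tau=0$, and so (\ref{sep})
holds. By (\ref{lame}), the equation $e_j(\tau^i_{jk})=0$ is
\[
(a_{jk}-a_{ik})\,\kappa_{ji}=g((\nabla_{e_j}T)(e_j,e_k),e_i).
\]
Thus, for $(x,P)$ near $(x_1,0)$, the covariant derivative of the frame is an
analytic function of the frame. The field $(e_i(\cdot,\lambda))$ is therefore
determined by its value at $x_1$. Since $\tau=0$, this value is determined by
the single function $\mu$ in the proof of Proposition \ref{tau}. We obtain
(iii) by analytic continuation.

\smallskip
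{\it Case 2: only $b_3$ vanishes identically.} At a generic point the equations
$\dot\tau=0$ have rank two. So $\tau=0$ by Proposition \ref{tau}, and near
$(\bar e_i(x))$ the frames at $x$ with $\tau=0$ lie on a curve. This curve must
be the circle of the frames with $e_3=\bar e_3$. Hence $\xi^3$ is independent
of $\lambda$, and (ii) holds.

\smallskip
{\it Case 3: $b_1\equiv b_3\equiv0$.} We work near a point where $b_2\neq0$. On
the frame $(\bar e_i)$, equation (\ref{bianchi}) says that
$b_2\nabla\gamma(\bar e_1,\bar e_3)$ is a linear function of $\gamma$. So,
whenever $\delta\gamma=0$, both $\bar e_1(\gamma(\bar e_3))$ and
$\bar e_3(\gamma(\bar e_1))$ are fixed linear combinations of the
$\gamma(\bar e_a)$, with coefficients depending only on $x$.

Let $R_{ia}=\xi^i(\bar e_a)$. This orthogonal matrix is the identity at $P=0$,
and $\bar e_a=\sum_lR_{la}e_l$. Taking $\gamma=\sqrt{P_i}\,\xi^i$ and using
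(\ref{lame}), we get for $i=1,2,3$
\begin{align}
\bar e_1(R_{i3})+\frac{e_i(P_i)}{2P_i}R_{i1}R_{i3}
&=c_1R_{i1}+c_2R_{i2}+O(R_{i3}),\label{ra}\\
\bar e_3(R_{i1})+\frac{e_i(P_i)}{2P_i}R_{i1}R_{i3}
&=c_3'R_{i3}+c_2'R_{i2}+O(R_{i1}).\label{rb}
\end{align}
Here $O(f)$ is an analytic multiple of $f$, and $c_1,c_2,c_2',c_3'$ are
functions of $x$ which do not depend on $i$. It follows that $P_i$ divides
$R_{i1}R_{i3}$.

In particular, $P_1$ divides $R_{13}$ and $P_3$ divides $R_{31}$. The linear
parts of these two entries are opposite, so they vanish. At $P=0$, (\ref{ra})
for $i=1$ and (\ref{rb}) for $i=3$ now give $c_1=c_3'=0$. Exchanging the
indices $1$ and $3$ if necessary, we may assume that $P_2$ divides $R_{21}$.
The two equations for $i=2$ then give, at $P=0$,
\[
v_1\,\frac{\partial R_{23}}{\partial P_1}=c_2,\qquad c_2'=0 .
\]
If $R_{31}$ were nonzero, (\ref{rb}) for $i=3$ would give $L_3\lead R_{31}=0$,
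which is impossible. So $R_{31}=0$, and the orthogonality of the first and
third rows reads
\begin{equation}\label{orth}
R_{13}R_{33}=-R_{12}R_{32}.
\end{equation}

Suppose that $R_{13}\neq0$, and put $\Phi=\lead R_{12}$. By (\ref{ra}) for
$i=1$, we have $c_2\neq0$ and $\lead R_{13}=(c_2/v_1)J_1\Phi$. The linear part
of $-R_{32}$ is that of $R_{23}$, in which $P_1$ has the coefficient $c_2/v_1$.
So (\ref{orth}) gives
\[
J_1\Phi=(P_1+cP_2+c'P_3)\,\Phi,\qquad c,c'\in\mathbb K .
\]
If $n$ is the degree of $\Phi$ in $P_1$, this implies $n+3/2=1$, which is
absurd. Therefore $R_{13}=0$, and $R_{12}=0$ or $R_{32}=0$. Thus $\xi^1$ or
$\xi^3$ is independent of $\lambda$, and (ii) holds after relabelling.
\end{proof}

\subsection{An application: the motion on the invariant tori}

Bolsinov, Borisov and Mamaev \cite{BBM} studied a rolling ball with two degrees
of freedom which has a complete set of integrals but no invariant measure, and
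whose motion on the tori need not be quasi-periodic. With three degrees of
freedom not even an invariant measure restores the classical picture.

\begin{example}\label{last} (St\"ackel systems with $r$ clocks revisited)
{\rm
Take $S$ to be the identity and $u_i=(y^i)^2$, and suppose that $\rho_i$ does
not depend on $y^i$. By Remark \ref{realize} this defines a \v{C}aplygin
system. Its reduced equations
\[
\dot y^i=\rho_i\pi_i,\qquad\dot\pi_i=-\rho_iy^i
\]
preserve the volume $dy\,d\pi$ and the integrals $\pi_i^2+(y^i)^2$.

Here $\omega_i=\rho_i(0)$, $x^i=y^i/\omega_i$ and
$a_{ik}=(\partial\log\rho_i/\partial x^k)(0)$. So nonresonance and condition
(a) of Definition \ref{nondeg} can be achieved by a small change of the
$\rho_i$. After that, the solutions of $\dot\tau=0$ are determined by
$\Omega_{12}$. Multiply $\rho_1$ by $\exp(c\,x^2x^3)$. This leaves $T$ and
$\nabla$ unchanged at the origin, and adds
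\[
c\,\big(dx^2\otimes(dx^1\wedge dx^3)+dx^3\otimes(dx^1\wedge dx^2)\big)
\otimes\frac{\partial}{\partial x^1}
\]
to $\nabla T$ there. Hence it adds $c\,\Omega_{21}$ to $\dot\zeta^2_{31}$, and
(b) holds for all but at most one value of $c$.

Now let $r=3$. On the torus $y^i=\cos\theta_i$, $\pi_i=-\sin\theta_i$, the
motion is $\dot\theta_i=\rho_i$. We first choose smooth functions $\rho_i$. Put
$\rho_3=1$, $t=\theta_3$ and $\sigma_i=\theta_i-t-\pi/2$ for $i=1,2$. Take bump
functions $\chi_1,\chi_2$ with integral one, supported in $(\pi/8,\pi/4)$ and
$(\pi/4,3\pi/8)$, and small functions $h_1,h_2$ supported in $(-\pi/8,\pi/8)$.
For angles in $[0,\pi]$ define
\[
\rho_1=1+\chi_1(t)h_1(\sigma_2),\qquad\rho_2=1+\chi_2(t)h_2(\sigma_1).
\]
These are smooth functions of $(y^2,y^3)$ and of $(y^1,y^3)$. The images of the
two supports under changes of sign of their angles lie in $|\sigma_2|>\pi/8$
and in $|\sigma_1|>\pi/8$, respectively, modulo $2\pi$. So, near $\sigma=0$,
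the return map to $t=0$ is
\[
\sigma_1'=\sigma_1+h_1(\sigma_2),\qquad\sigma_2'=\sigma_2+h_2(\sigma_1').
\]
Let $h_i(\sigma)=\varepsilon\tilde h_i(\sigma/\varepsilon)$, where the
$\tilde h_i$ have compact support and $\tilde h_1(u)=a-u^2$, $\tilde h_2(u)=u$
on a large interval. For small $\varepsilon$ the $\rho_i$ are positive, and the
rescaled return map agrees on a large square with an area-preserving H\'enon
map. For large $a$ this map has a hyperbolic horseshoe \cite{DeNi}.

The horseshoe persists if we approximate each $\log\rho_i$, in the $C^1$ norm
on $[-1,1]^3$, by a polynomial independent of $y^i$. We obtain an analytic
system as in Theorem \ref{stackel}, which has a separable Hamilton-Jacobi
equation, quadratic integrals in involution and an invariant volume.
Nevertheless, its flow has positive topological entropy on an open set of
invariant tori, and no change of time makes it quasi-periodic on them.
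}
\end{example}

\begin{thebibliography}{99}

\bibitem{AdvM} M. Adler, P. van Moerbeke: Kowalewski's asymptotic method,
Kac-Moody Lie algebras and regularization. {\it Comm. Math. Phys.} {\bf 83}
(1982), 83--106.

\bibitem{AgMa} S.I. Agafonov, V.S. Matveev: Integrable geodesic flows with
simultaneously diagonalisable quadratic integrals. arXiv:2403.14319.

\bibitem{BBM} A.V. Bolsinov, A.V. Borisov, I.S. Mamaev: Rolling of a ball
without spinning on a plane: the absence of an invariant measure in a system
with a complete set of integrals. {\it Regul. Chaotic Dyn.} {\bf 17} (2012),
571--579.

\bibitem{CGMMMR} J.F. Cari\~nena, X. Gr\`acia, G. Marmo, E. Mart\'{\i}nez,
M.C. Mu\~noz-Lecanda, N. Rom\'an-Roy: Geometric Hamilton-Jacobi theory for
nonholonomic dynamical systems. {\it Int. J. Geom. Methods Mod. Phys.} {\bf 7}
(2010), 431--454.

\bibitem{Cha} S.A. Chaplygin: On the theory of motion of nonholonomic systems.
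The reducing-multiplier theorem (1911). English translation: {\it Regul.
Chaotic Dyn.} {\bf 13} (2008), 369--376.

\bibitem{DeNi} R. Devaney, Z. Nitecki: Shift automorphisms in the H\'enon
mapping. {\it Comm. Math. Phys.} {\bf 67} (1979), 137--146.

\bibitem{Eden} R.J. Eden: The Hamiltonian dynamics of non-holonomic systems.
{\it Proc. Roy. Soc. London Ser. A} {\bf 205} (1951), 564--583.

\bibitem{Eis} L.P. Eisenhart: Separable systems of St\"ackel. {\it Ann. of
Math.} {\bf 35} (1934), 284--305.

\bibitem{GNMa} L.C. Garc\'{\i}a-Naranjo, J.C. Marrero: The geometry of
nonholonomic Chaplygin systems revisited. {\it Nonlinearity} {\bf 33} (2020),
1297--1341.

\bibitem{GrPa} S. Grillo, E. Padr\'on: A Hamilton-Jacobi theory for general
dynamical systems and integrability by quadratures in symplectic and Poisson
manifolds. {\it J. Geom. Phys.} {\bf 110} (2016), 101--129.

\bibitem{ILM} D. Iglesias-Ponte, M. de Le\'on, D. Mart\'{\i}n de Diego: Towards
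a Hamilton-Jacobi theory for nonholonomic mechanical systems. {\it J. Phys. A}
{\bf 41} (2008), 015205; arXiv:0705.3739.

\bibitem{Ito} H. Ito: Convergence of Birkhoff normal forms for integrable
systems. {\it Comment. Math. Helv.} {\bf 64} (1989), 412--461.

\bibitem{LMM} M. de Le\'on, J.C. Marrero, D. Mart\'{\i}n de Diego: Linear
almost Poisson structures and Hamilton-Jacobi equation. Applications to
nonholonomic mechanics. {\it J. Geom. Mech.} {\bf 2} (2010), 159--198.

\bibitem{Mal} B. Malgrange: Frobenius avec singularit\'es, 2. Le cas
g\'en\'eral. {\it Invent. Math.} {\bf 39} (1977), 67--89.

\bibitem{OhBl} T. Ohsawa, A.M. Bloch: Nonholonomic Hamilton-Jacobi equation and
integrability. {\it J. Geom. Mech.} {\bf 1} (2009), 461--481.

\bibitem{OFBZ} T. Ohsawa, O.E. Fernandez, A.M. Bloch, D.V. Zenkov: Nonholonomic
Hamilton-Jacobi theory via Chaplygin Hamiltonization. {\it J. Geom. Phys.}
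{\bf 61} (2011), 1263--1291.

\bibitem{RuSu} V.V. Rumyantsev, A.S. Sumbatov: On the problem of a
generalization of the Hamilton-Jacobi method for nonholonomic systems.
{\it Z. Angew. Math. Mech.} {\bf 58} (1978), 477--481.

\end{thebibliography}

\end{document}
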